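# Fragmentation of a trapped multiple-species bosonic mixture with anharmonic interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a trapped mixture of $P$ species, with $N_j$ bosons of mass $m_j$ in species $j$. For three species and harmonic forces, Alon and Cederbaum computed the fragmentation in closed form [arXiv:2506.12943]. Here $P$ is arbitrary, and the traps and interactions may have any shapes whose curvatures lie between those of two bound harmonic-interaction models. We first bound the largest eigenvalue of every reduced density matrix from both sides, by closed-form expressions that coincide for harmonic forces. A curvature ratio $\kappa$ changes a condensate fraction by at most the factor $\kappa^{3/4}$, which is optimal. We then show that the harmonic formula for the depletion has a relative error at most linear in the anharmonicity, uniformly in the numbers of particles. Finally, we derive a sharp lower bound on fragmentation in a harmonic trap. For one species it states that, among attractive interactions of given minimal curvature, the harmonic one fragments the least. As applications, we prove that the control of fragmentation by a bath and by connectivity persists for anharmonic forces.

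## I. Introduction

A bosonic species is fragmented when its reduced one-particle density matrix has several macroscopic eigenvalues [1]. Center-of-mass motion is a known source of fragmentation for attractive bosons [2]. In a mixture, each species is also affected by its entanglement with the others.

Exact results on this question come mainly from the harmonic-interaction model. Its reduced density matrices have been computed for one species [3], two species [4], and balanced $P$-species mixtures [5]. Alon and Cederbaum [6] treated the generic three-species mixture. They found that a bath can first lower and then raise the fragmentation of a species, and that the interaction between two species can control the fragmentation of a third. All these calculations require a Gaussian ground state.

For general interactions, complete condensation of mixtures has been proved in the mean-field and Gross–Pitaevskii limits [7], which do not describe a fragmented finite system. An extremal property of harmonic traps, concerning the center-of-mass variance, was obtained in [8].

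In the present work we extend the formula of [6] to anharmonic Hamiltonians, in the form of rigorous bounds at finite particle numbers. To our knowledge, these bounds are new. The tools are borrowed. They are the log-concavity theorems of Brascamp and Lieb [9], Caffarelli's contraction theorem [10,11], the maximum principle for the logarithm of a ground state [12], and the doubling argument for Gaussian extremizers [13,14].

Section II derives the three main results, Eqs. (16), (22), and (23). Section III applies them to the scenarios of [6], and Sec. IV concludes. Appendix A estimates the curvature of the ground state, and Appendix B proves the extremal property of Gaussians.

## II. Theoretical framework

With $\hbar=1$ and in three dimensions, the Hamiltonian is

$$
\hat H=\sum_{j=1}^P\sum_{i=1}^{N_j}\Big[-\frac{\nabla_{ji}^2}{2m_j}+U_j(\mathbf r_{ji})\Big]+\sum_j\sum_{i<i'}w_{jj}(\mathbf r_{ji}-\mathbf r_{ji'})+\sum_{j<k}\sum_{i,i'}w_{jk}(\mathbf r_{ji}-\mathbf r_{ki'}).\tag{1}
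$$

The potentials are smooth, each $w_{jj}$ is even, and the $3\times3$ Hessians obey everywhere

$$
m_j(\omega_j^-)^2\le\nabla^2U_j\le m_j(\omega_j^+)^2,\qquad 2\lambda_{jk}^-\le\nabla^2w_{jk}\le2\lambda_{jk}^+ .\tag{2}
$$

From (2) on, $\nabla^2$ denotes the Hessian and $\Delta$ the Laplacian. The *lower* and *upper models* have traps $\frac12m_j(\omega_j^\pm)^2r^2$ and interactions $\lambda^\pm_{jk}r^2$. We assume that the lower model is bound, i.e., that its squared normal frequencies are positive. The $\lambda_{jk}^\pm$ may have either sign, so smooth finite-range interactions in a sufficiently stiff trap are included.

In the coordinates $q=(\sqrt{m_j}\,\mathbf r_{ji})$ we have $\hat H=-\frac12\Delta+V(q)$. Summing (2) over particles and pairs gives

$$
0<K_-\le\nabla^2V\le K_+,\tag{3}
$$

where $K_\pm$ are the constant Hessians of the two models. Their ground states are $\Psi_\pm\propto e^{-q\cdot A_\pm q/2}$, with $A_\pm=K_\pm^{1/2}$. The ground state $\Psi$ of (1) is unique and positive [15], and hence symmetric within each species.

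Choose any proper nonempty subset $S$ of the particles, and write $q=(x,y)$, where $x$ belongs to $S$. The reduced density matrix

$$
\gamma(x,x')=\int dy\,\Psi(x,y)\Psi(x',y)\tag{4}
$$

has unit trace and eigenvalues $n_0\ge n_1\ge\dots$. When $S$ is one boson of species $j$, $n_0$ is the condensate fraction of that species and $d=1-n_0$ is its depletion.

**Harmonic forces.** We first recall the Gaussian calculation in matrix form [16]. For $\Psi\propto e^{-q\cdot Aq/2}$, Eq. (4) gives

$$
\gamma_{\alpha,s}(x,x')\propto e^{-\frac14(x+x')\cdot s(x+x')-\frac14(x-x')\cdot\alpha(x-x')},\tag{5}
$$

with $\alpha=A_{xx}$, $\beta=(A^{-1})_{xx}$, and $s=\beta^{-1}=A_{xx}-A_{xy}A_{yy}^{-1}A_{yx}$.

Let $W_i^2\ge1$ be the eigenvalues of $\alpha\beta$. A linear change of variables diagonalizes $\alpha$ and $s$ together. Mehler's formula then gives the spectrum $\prod_i(1-\rho_i)\rho_i^{l_i}$, where $\rho_i=(W_i-1)/(W_i+1)$ and $l_i=0,1,\dots$. Thus $n_0=\mathcal N(\alpha\beta)$, where for a matrix $Z$ with positive eigenvalues $z_i$ we define

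$$
\mathcal N(Z)=\prod_{i=1}^{3|S|}\frac{2}{1+\sqrt{\max(z_i,1)}}.\tag{6}
$$

By the min–max principle, $\mathcal N(\alpha\beta)$ is nonincreasing in each of the positive matrices $\alpha$ and $\beta$.

In a harmonic-interaction model, $K$ acts as $\Omega_j^2$ on the relative motions within species $j$, and as a $P\times P$ matrix $\mathbf O$ on the species' centers of mass:

$$
O_{jj}=\omega_j^2+\frac2{m_j}\sum_{k\ne j}\lambda_{jk}N_k,\qquad O_{jk}=-2\lambda_{jk}\sqrt{\frac{N_jN_k}{m_jm_k}},\qquad\Omega_j^2=O_{jj}+\frac{2\lambda_{jj}N_j}{m_j}.\tag{7}
$$

One boson of species $j$ has weights $1-1/N_j$ and $1/N_j$ in these two subspaces. Its matrices $\alpha$ and $\beta$ are therefore the scalars

$$
\alpha=\Big(1-\frac1{N_j}\Big)\Omega_j+\frac{(\mathbf O^{1/2})_{jj}}{N_j},\qquad\beta=\Big(1-\frac1{N_j}\Big)\frac1{\Omega_j}+\frac{(\mathbf O^{-1/2})_{jj}}{N_j},\tag{8}
$$

and $n_0=[2/(1+\sqrt{\alpha\beta})]^3$. For $P=3$ and a common trap, $\sqrt{\alpha\beta}$ is the quantity $\mathcal W_j$ of [6]. We write $\alpha_\pm$, $\beta_\pm$, $s_\pm$, and $\gamma_\pm$ for the quantities of the two models.

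**Anharmonic forces.** Call a positive function $F$ *bracketed* by the centered Gaussians $G_-$ and $G_+$ if $F/G_-$ is log-concave and $F/G_+$ is log-convex. We use three published facts.

(i) Bracketing is preserved when the same variables are integrated out of $F$, $G_-$, and $G_+$ [9].

(ii) Let $e^{-u}$ be a probability density with $u\in C^2$ and $0<H_1\le\nabla^2u\le H_2$, for constant matrices $H_{1,2}$. For Lipschitz $F\in C^1$, the Cramér–Rao and Brascamp–Lieb inequalities [9,11] give

$$
\langle\nabla F\rangle\cdot H_2^{-1}\langle\nabla F\rangle\le\operatorname{Var}F\le\langle\nabla F\cdot H_1^{-1}\nabla F\rangle.\tag{9}
$$

(iii) Let $e^{-u_1}$ and $e^{-u_2}$ be probability densities with $u_{1,2}\in C^2$ and $\nabla^2u_1\le H\le\nabla^2u_2$, for a constant matrix $H>0$. Then a 1-Lipschitz map carries the first density to the second ([10] and Sec. 4 of [11]). The hypothesis is invariant under linear changes of variables, so any Euclidean norm may be prescribed.

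Appendix A shows that $\Psi$ is bracketed by $\Psi_\pm$. With $\Phi=-\ln\Psi$, this reads

$$
A_-\le B(q)\equiv\nabla^2\Phi(q)\le A_+.\tag{10}
$$

By (i), $\gamma$ is bracketed by $\gamma_\pm$. It is also $C^2$, by (10) and dominated convergence. We split it into a density and a coherence function,

$$
\gamma(x,x')=\sqrt{\varrho(x)\varrho(x')}\,g(x,x'),\qquad\varrho(x)=\gamma(x,x),\tag{11}
$$

where $0<g\le1$ by the Cauchy–Schwarz inequality.

Put $F=-\ln\gamma$, $h=x-x'$, and $\bar x=(x+x')/2$. Take the symmetric second differences of $F$ about $(\bar x,\bar x)$, with steps $(h/2,-h/2)$ and $(h/2,h/2)$. Since $F(x,x')=F(x',x)$, bracketing gives

$$
\tfrac14h\cdot\alpha_-h\le F(x,x')-F(\bar x,\bar x)\le\tfrac14h\cdot\alpha_+h,
$$

$$
\tfrac14h\cdot s_-h\le\tfrac12[F(x,x)+F(x',x')]-F(\bar x,\bar x)\le\tfrac14h\cdot s_+h .
$$

The second line bounds the curvature of $-\ln\varrho$, and the difference of the two lines bounds $g$:

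$$
2s_-\le-\nabla^2\ln\varrho\le2s_+,\qquad\tfrac14h\cdot(\alpha_--s_+)h\le-\ln g\le\tfrac14h\cdot(\alpha_+-s_-)h.\tag{12}
$$

To reach the eigenvalues, observe that for integers $\ell\ge2$,

$$
\operatorname{tr}\gamma^\ell=\big\langle g(X_1,X_2)g(X_2,X_3)\cdots g(X_\ell,X_1)\big\rangle,\tag{13}
$$

where the $X_i$ are independent with density $\varrho$. Suppose that $-\nabla^2\ln\varrho\ge2s$ and $g\ge e^{-h\cdot Ch/4}$, with constant $s,C>0$. By (iii), we may write $X_i=T(Z_i)$, where the $Z_i$ are independent with density $\propto e^{-z\cdot sz}$ and $T$ contracts the norm defined by $C$. Each factor in (13) is then at least $e^{-(Z_i-Z_{i+1})\cdot C(Z_i-Z_{i+1})/4}$. The average of the product of these factors is (13) for the Gaussian kernel $\gamma_{s+C,s}$. Using $n_0=\lim_\ell(\operatorname{tr}\gamma^\ell)^{1/\ell}$, we obtain

$$
\operatorname{tr}\gamma^\ell\ge\operatorname{tr}\gamma_{s+C,s}^\ell,\qquad n_0\ge\mathcal N(1+Cs^{-1}).\tag{14}
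$$

Singular $C\ge0$ follows by continuity. If both hypotheses are reversed, the contraction runs from $\varrho$ to the Gaussian, and both inequalities in (14) are reversed. We need the reversed form only for scalar $C$, where the case $C=0$ is trivial.

The last ingredient, proved in Appendix B, is that (10) implies

$$
n_0\le\max_{A_-\le A\le A_+}\mathcal N\big(A_{xx}(A^{-1})_{xx}\big).\tag{15}
$$

Every $A$ in this interval has $A_{xx}\ge\alpha_-$ and $(A^{-1})_{xx}\ge\beta_+$. We combine this with (14), taken at $s=s_-$ and $C=\alpha_+-s_-\ge0$.

**Result 1.** *For all $P$, $N_j$, and $m_j$, and every subset $S$,*

$$
\boxed{\;\mathcal N(\alpha_+\beta_-)\le n_0\le\mathcal N(\alpha_-\beta_+).\;}\tag{16}
$$

The harmonic formula thus remains valid as a pair of bounds, once its two factors are evaluated in opposite models. For harmonic forces the bounds coincide, and the result of [6] is recovered.

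For one boson, Eqs. (12) and (14) also bound all the moments:

$$
T_\ell(W_+)\le\operatorname{tr}\gamma^\ell\le T_\ell(W_-),\qquad T_\ell(W)=\Big[\frac{2^\ell}{(W+1)^\ell-(W-1)^\ell}\Big]^3,\tag{17}
$$

where $W_+^2=\alpha_+\beta_-$ and $W_-^2=\max(\alpha_-\beta_+,1)$.

Suppose next that $K_+\le\kappa K_-$. The matrix square root is monotone, so $\alpha_+\le\sqrt\kappa\,\alpha_-$ and $\beta_+\ge\beta_-/\sqrt\kappa$. If $n_0^-$ is the condensate fraction in the lower model, (16) gives

$$
\kappa^{-3/4}\le n_0/n_0^-\le\kappa^{3/4}.\tag{18}
$$

Both exponents are optimal. For one strongly attractive harmonic species, (8) gives $n_0\propto(\omega^2/\lambda)^{3/4}$ asymptotically. Multiplying either $\lambda$ or $\omega^2$ by $\kappa$ therefore approaches the two ends of (18).

A large depletion could in principle be spread over very many weakly occupied orbitals. To exclude this, let $\varphi_0$ be the first natural orbital of one boson. Since $\gamma$ has a positive kernel, $\varphi_0$ is the normalized limit of $\gamma^\ell$ applied to a Gaussian. By (i), it is bracketed by the harmonic orbitals $e^{-\sigma_\pm x^2/2}$, with $\sigma_\pm=\sqrt{\alpha_\pm s_\pm}$.

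Apply (9) to the probability density $\varphi_0(x)\gamma(x,x')\varphi_0(x')/n_0$, whose marginals are $\varphi_0^2$. For every unit vector $\xi$,

$$
v_1\equiv\operatorname{Var}\frac{\xi\cdot(x+x')}{\sqrt2}\ge\frac1{s_++\sigma_+},\qquad v_2\equiv\operatorname{Var}\frac{\xi\cdot(x-x')}{\sqrt2}\le\frac1{\alpha_-+\sigma_-}.
$$

The functions $\xi\cdot(x-\langle x\rangle)\varphi_0$ span a three-dimensional space orthogonal to $\varphi_0$. Their Rayleigh quotients for $\gamma$ are $n_0(v_1-v_2)/(v_1+v_2)$. The min–max principle yields

$$
n_1\ge n_2\ge n_3\ge n_0\,\frac{R-1}{R+1},\qquad R=\frac{\alpha_-+\sigma_-}{s_++\sigma_+}.\tag{19}
$$

For harmonic forces $R=\sqrt{\alpha\beta}$, and (19) is an equality.

**Small depletions.** At fixed anharmonicity, (16) does not resolve a depletion of order $1/N_j$. For this we compare the off-diagonal block of $B$ with its harmonic value.

Let $S$ be one boson of species $j$. Take a reference harmonic model with Hessian $K_0=A_0^2$, couplings $\lambda_{jk}$, depletion $d_0$, and normal frequencies in $[\nu,\chi\nu]$, $\nu>0$. Assume, for some $\varepsilon\le\frac12$, that

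$$
(1-\varepsilon)K_0\le K_-\le K_+\le(1+\varepsilon)K_0,\qquad|\lambda_{jk}^\pm-\lambda_{jk}|\le\varepsilon|\lambda_{jk}|\quad\text{for all }k.\tag{20}
$$

For an attractive mixture, this holds whenever all curvatures are within the relative error $\varepsilon$ of the reference values.

Set $b=(A_0)_{xy}$, $G=(A_0)_{yy}$, and $D=B_{xy}-b$. Appendix A proves that $\|D\|\le3\chi\varepsilon\|b\|$. The matrix $bG^{-1}b^T$ is the scalar $C_0=\alpha_0-s_0$, so $\|b\|^2\le\chi\nu C_0$. Hence

$$
\|DG^{-1/2}\|\le\eta\sqrt{C_0},\qquad\eta=3\chi^{3/2}\varepsilon.\tag{21}
$$

Define $L(t)=\ln\int dy\,\Psi(x,y)^{2t}\Psi(x',y)^{2-2t}$. Then

$$
-\ln g=\tfrac12L(0)+\tfrac12L(1)-L(\tfrac12)=\tfrac18L''(t_*)
$$

for some $t_*\in[0,1]$. Here $L''=4\operatorname{Var}[\Phi(x,y)-\Phi(x',y)]$, the variance being taken with the normalized integrand of $L$.

Fact (ii) applies with $H_{1,2}=2\sqrt{1\mp\varepsilon}\,G$. The $y$-gradient of $\Phi(x,y)-\Phi(x',y)$ is $(b+\bar D)^Th$, where $\bar D$ is the average of $D$ along the segment from $x'$ to $x$. All averages of $D$ obey (21), so

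$$
\frac{(1-\eta)_+^2}{\sqrt{1+\varepsilon}}\,\frac{C_0h^2}4\le-\ln g\le\frac{(1+\eta)^2}{\sqrt{1-\varepsilon}}\,\frac{C_0h^2}4,
$$

where $(z)_+=\max(z,0)$. We insert this into (14) and its reverse, together with $\sqrt{1-\varepsilon}\,s_0\le s_-\le s_+\le\sqrt{1+\varepsilon}\,s_0$.

The function $\delta(z)=1-8(1+\sqrt{1+z})^{-3}$ is increasing and concave, with $\delta(0)=0$. Therefore $\delta(cz)\le c\,\delta(z)$ for $c\ge1$, and the reverse holds for $0\le c\le1$. Since $d_0=\delta(C_0/s_0)$, we arrive at the second result.

**Result 2.** *Under (20),*

$$
\boxed{\;\frac{(1-\eta)_+^2}{1+\varepsilon}\,d_0\le d\le\frac{(1+\eta)^2}{1-\varepsilon}\,d_0.\;}\tag{22}
$$

The numbers of particles and species enter the prefactors only through the frequency ratio $\chi$. This ratio stays bounded when the particle numbers grow at fixed interaction parameters of a stable mixture. Equation (22) then controls the *number* $N_jd$ of depleted bosons.

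**A sharp bound in a common harmonic trap.** Let $U_j=\frac12m_j\omega^2r^2$ for all $j$, and take $\omega_j^\pm=\omega$. Let $M$ be the total mass and $f$ the fraction of it carried by $S$.

In the space of particle labels, let $e_S$ and $e_R$ be the unit vectors with components proportional to $\sqrt{m_j}$ on $S$ and on the remaining particles, respectively. The vectors

$$
e=\sqrt f\,e_S+\sqrt{1-f}\,e_R,\qquad u=\sqrt{1-f}\,e_S-\sqrt f\,e_R
$$

describe the total center of mass and the motion of $S$ against the rest. Put $a_\pm=u\cdot A_\pm u$.

Take any $A$ in (15). Both $A_\pm$ act as $\omega$ on the vectors $e\otimes\xi$, $\xi\in\mathbb R^3$. So does $A$, because $0\le A-A_-\le A_+-A_-$. The compression of $A$ to the span of $e$ and $u$ is thus $\omega\oplus\mathbf a$, where $\mathbf a$ is a $3\times3$ matrix with $a_-\le\mathbf a\le a_+$.

For $x=e_S\otimes\xi$ we find

$$
x\cdot\alpha x=\xi\cdot[f\omega+(1-f)\mathbf a]\xi,\qquad x\cdot sx\le\xi\cdot[f/\omega+(1-f)\mathbf a^{-1}]^{-1}\xi .
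$$

The inequality follows from $x\cdot sx=\min_y q\cdot Aq$ by restricting $y$ to $e_R\otimes\mathbb R^3$. By min–max, the three largest eigenvalues of $\alpha s^{-1}$ are at least

$$
\min_{a_-\le a\le a_+}\,[f\omega+(1-f)a]\,[f/\omega+(1-f)/a].
$$

This product decreases for $a<\omega$ and increases for $a>\omega$. The other factors in (6) are at most one, which proves the third result.

**Result 3.** *In a common harmonic trap, let $a$ be the point of $[a_-,a_+]$ nearest to $\omega$. For every subset $S$,*

$$
\boxed{\;n_0\le\Big(\frac2{1+W}\Big)^3,\qquad W^2=1+f(1-f)\frac{(a-\omega)^2}{a\omega}.\;}\tag{23}
$$

*If $a_-\ge\omega$, then $a=a_-$, and it suffices that each $w_{jk}-\lambda^-_{jk}r^2$ be a finite convex function.*

The last statement, proved in Appendix B, admits unbounded curvature such as that of quartic interactions.

The bound is attained. Suppose that all pairs joining $S$ to the rest have $\lambda_{jk}^-=c\,m_jm_k$ with $c\ge0$. Then $K_-u=(\omega^2+2cM)u$, and the block of $K_-$ connecting the two groups is proportional to $e_Se_R^T$. Only their centers of mass are entangled, and the lower model gives equality in (23). For repulsion, $\lambda^+_{jk}=c\,m_jm_k$ with $c\le0$, the same holds for the upper model.

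The proportionality is automatic in two cases. For $N$ bosons of one species with $\nabla^2w\ge2\lambda\ge0$, the $k$-particle reduced density matrix obeys (23) with

$$
W^2=1+\frac{k(N-k)}{N^2}\frac{(\Omega-\omega)^2}{\Omega\omega},\qquad\Omega^2=\omega^2+\frac{2N\lambda}m .\tag{24}
$$

Thus $w=\lambda r^2$ is the least fragmenting of all these interactions, for every $N$ and $k$. Likewise, let $P=2$ and let $S$ be a whole species. Among all $w_{12}$ with $\nabla^2w_{12}\ge2\lambda\ge0$, the harmonic one minimizes the interspecies entanglement measure $-\ln n_0$.

## III. Illustrative examples

Do the effects found in [6] depend on the forces being harmonic? As in that work, we take a common harmonic trap and no intraspecies interactions, with all $N_j\ge2$. The interspecies interactions are arbitrary subject to $0\le2\lambda_{jk}^-\le\nabla^2w_{jk}\le2\kappa\lambda_{jk}^-$. One such family, for any range $r_0$, is

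$$
w(r)=\lambda^-\Big[r^2+2(\kappa-1)r_0^2\sqrt{1+r^2/r_0^2}\Big].
$$

Let $M_j=m_jN_j$, and let $M_c$ be the total mass of the connected group of interacting species that contains $j$. In either model, (8) gives

$$
\Big(1-\frac1{N_j}\Big)\Omega_j\le\alpha\le\Omega_j,\qquad\beta\ge\frac{m_j}{M_c\,\omega}.\tag{25}
$$

Here we used $(\mathbf O^{1/2})_{jj}\le O_{jj}^{1/2}=\Omega_j$, and kept only the center-of-mass mode of the group in $\beta$.

**Accuracy.** Take the two-species system of [6], with $N_1=120$, $N_3=150$, $m_1=1.3$, $m_3=0.9$, and $\omega=1$. For $\lambda_{13}=1000$, the depletion of species 1 reported there is $0.6234$. Now allow any interaction with $\lambda_{13}^-=900$ and $\lambda_{13}^+=1100$. Substitution in (8) gives

$$
\alpha_-\simeq454.53,\quad\alpha_+\simeq502.50,\quad\beta_-\simeq0.0066491,\quad\beta_+\simeq0.0064408 .
$$

For one boson, $a_-=(\alpha_--f\omega)/(1-f)$, and here $f=1.3/291$. Equations (23), (16), and (19) then yield

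$$
0.610<d<0.647,\qquad n_1,n_2,n_3>0.086 .\tag{26}
$$

The two harmonic members of this class have $d\simeq0.610$ and $d\simeq0.635$, so the window cannot be narrowed much.

**A bath.** Couple species 1 and 3 to a bath, species 2. Take $\lambda_{13}^-=\mu m_1m_3$ and $\lambda_{j2}^-=c\,m_jm_2$ for $j=1,3$. We follow the condensate fraction of species 1 as $c$ grows.

At $c=0$, Eq. (25) gives

$$
\alpha_-\beta_+\ge\Big(1-\frac1{N_1}\Big)\frac{m_1\sqrt{2\mu M_3}}{(M_1+M_3)\,\omega}.
$$

Hence $n_0$ is as small as desired for large $\mu$, whatever the mass of the bath.

At $c=\mu$, the matrix $\mathbf O_-$ has the eigenvalues $\omega^2$ and $\omega^2+2\mu M$ (twice), while $(\Omega_1^-)^2=\omega^2+2\mu(M-M_1)$. Therefore $\beta_-\le1/\Omega_1^-+m_1/(M\omega)$, and

$$
\alpha_+\beta_-\le\sqrt\kappa\,\Big(1+\frac{m_1\Omega_1^-}{M\omega}\Big)\longrightarrow\sqrt\kappa\qquad(m_2\to\infty).\tag{27}
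$$

It follows that $\liminf n_0\ge[2/(1+\kappa^{1/4})]^3$, which exceeds $0.76$ for $\kappa=2$.

Finally, $c\to\infty$ at fixed $m_2$ sends $\alpha_-\beta_+$ to infinity by (25), and $n_0$ to zero. A sufficiently heavy bath therefore first restores a substantial condensate and then destroys it, for every $\kappa$ and all admissible interaction shapes.

**Connectivity.** Let species 3 interact only with species 2. We compare the mixtures with the 1–2 attraction switched off and on. Multiply all nonzero interactions by a common factor tending to infinity.

All frequencies of the group containing species 3 then diverge, except $\omega$. For this species, $\beta_\pm\to m_3/(M_c\omega)$, where $M_c=M_2+M_3$ with the link off and $M_c=M$ with the link on. In both cases $\alpha_\pm$ lie between $(1-1/N_3)\Omega_3^-$ and $\sqrt\kappa\,\Omega_3^-$, and $\Omega_3^-$ does not depend on the link. By (16), every limit point of the ratio of the two condensate fractions satisfies

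$$
\Theta^{-1}\le\frac{n_0^{\rm on}}{n_0^{\rm off}}\Big(\frac{M_2+M_3}{M}\Big)^{3/2}\le\Theta,\qquad\Theta=\frac{\kappa^{3/4}}{(1-1/N_3)^{3/2}}.\tag{28}
$$

A heavy species 1 thus multiplies the condensate fraction of species 3 by an arbitrarily large factor, although the two do not interact.

Result 3 shows that this gain cannot be exceeded. In the same limit, (23) has $W^2\sim m_3\alpha_-/(M\omega)$. The upper bound in (28) therefore holds for every convex 1–2 interaction, however stiff.

## IV. Summary and outlook

We have shown that the closed-form fragmentation of the harmonic-interaction model controls a large class of mixtures that cannot be solved exactly. Result 1 bounds the leading eigenvalue of every reduced density matrix from both sides and contains the formula of [6] as an equality case. Result 2 resolves depletions of order $1/N_j$. Result 3 is a sharp lower bound on fragmentation, attained by harmonic interactions.

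The method requires a bound lower model, so contact interactions and double-well traps are not covered. One natural question remains open. For one species in a harmonic trap, does $0\le\nabla^2w\le2\lambda$ imply that the depletion is at most that of $w=\lambda r^2$? This would be the counterpart of (24) at $k=1$.

## Appendix A: Curvature of the ground state

We prove (10) by the argument of [9]. Apply $(e^{\tau\Delta/2}e^{-\tau V})^n$, with $\tau=t/n$, to a centered Gaussian, and do the same for the two harmonic models. Multiplication by $e^{-\tau V}$ preserves bracketing by (3). Convolution with the heat kernel preserves it by (i).

Let $n\to\infty$ using Trotter's formula, and then normalize and let $t\to\infty$. The three functions converge in $L^2$ to $\Psi$ and $\Psi_\pm$. Each limit holds almost everywhere along a subsequence. Convex functions that converge to finite values on a dense set converge locally uniformly, so bracketing survives both limits.

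We next bound $D$, using a maximum principle in the spirit of [12]. The function $\Phi$ is smooth and satisfies $\frac12\Delta\Phi-\frac12|\nabla\Phi|^2+V=E$. Differentiating twice gives

$$
\mathcal LB=B^2-\nabla^2V,\qquad\mathcal L=\tfrac12\Delta-\nabla\Phi\cdot\nabla.\tag{A1}
$$

In the reference model, $v\equiv(K_0)_{xy}=\alpha_0b+bG$. The $xy$ block of (A1) can therefore be written as

$$
\mathcal LD=B_{xx}D+DB_{yy}-\Sigma,\qquad\Sigma=[(\nabla^2V)_{xy}-v]-(B_{xx}-\alpha_0)b-b(B_{yy}-G).\tag{A2}
$$

The matrix $v$ is a row of scalar $3\times3$ blocks $v_i$. By (20), the corresponding blocks of $(\nabla^2V)_{xy}-v$ have norms at most $\varepsilon|v_i|$. Hence

$$
\|(\nabla^2V)_{xy}-v\|\le\varepsilon\|v\|\le2\varepsilon\chi\nu\|b\|.
$$

Equations (10) and (20) give $\sqrt{1-\varepsilon}\,A_0\le B\le\sqrt{1+\varepsilon}\,A_0$. Thus $\|B-A_0\|\le\varepsilon\chi\nu$ and $B\ge\nu/\sqrt2$. In total, $\|\Sigma\|\le4\varepsilon\chi\nu\|b\|$.

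For $\theta>0$, maximize $\xi\cdot D(q)\zeta-\theta\ln(1+q^2)$ over $q$ and unit vectors $\xi,\zeta$. The maximum exists because $D$ is bounded. At a maximizing point $q_*$, we have $D\zeta=\|D\|\xi$ and $D^T\xi=\|D\|\zeta$. At that point also

$$
\mathcal L(\xi\cdot D\zeta)\le\theta\,\mathcal L\ln(1+q^2)\le c_0\theta,
$$

where $c_0$ is independent of $\theta$ because $\nabla\Phi$ grows at most linearly. Equation (A2) now gives

$$
\sqrt2\,\nu\,\|D(q_*)\|\le4\varepsilon\chi\nu\|b\|+c_0\theta .
$$

For every $q$, maximality implies $\|D(q)\|\le\|D(q_*)\|+\theta\ln(1+q^2)$. Letting $\theta\to0$ yields $\|D\|\le2\sqrt2\,\chi\varepsilon\|b\|\le3\chi\varepsilon\|b\|$.

## Appendix B: Gaussians maximize the leading occupation

Equation (15) is a Gaussian saturation statement of Brascamp–Lieb type. We prove it by the doubling argument of Lieb and Ball [13]. Versions of this argument with curvature constraints appear in [14].

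Let $\mathcal C$ be the set of probability densities bracketed by $\Psi_\pm^2$. For $p\in\mathcal C$, define

$$
J(p)=\max_r\int\sqrt{p\,r}\,dq,\tag{B1}
$$

where $r=r_1(x)r_2(y)$ runs over product probability densities. This is the operator norm of the Hilbert–Schmidt kernel $\sqrt{p(x,y)}$. Hence the maximum is attained, and $J(\Psi^2)^2=n_0$. The functional $J$ is translation invariant, and $|J(p)-J(p')|^2\le\|p-p'\|_1$.

If $p\in\mathcal C$ has its maximum at $q_p$, then

$$
e^{-z\cdot A_+z}\le p(q_p+z)/p(q_p)\le e^{-z\cdot A_-z}.
$$

This bounds $p(q_p)$ from both sides, and bounds the distance between $q_p$ and the mean, uniformly on $\mathcal C$. The members with zero mean therefore have a common Gaussian envelope. Their logarithms are concave and locally uniformly bounded. By the Arzelà–Ascoli theorem and dominated convergence, they form a compact set in $L^1$. Thus $J$ attains its maximum $J_*$ over $\mathcal C$ at some $p$ with zero mean. Let $r$ be optimal for this $p$.

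Define a marginal density $p^\sharp$ and conditional densities $p_z$ by

$$
p\Big(\frac{z+z'}{\sqrt2}\Big)\,p\Big(\frac{z-z'}{\sqrt2}\Big)=p^\sharp(z)\,p_z(z'),\tag{B2}
$$

and define $r^\sharp$ and $r_z$ likewise. The left side of (B2) is bracketed by $\Psi_\pm^2(z)\Psi_\pm^2(z')$. Hence $p_z\in\mathcal C$, and $p^\sharp\in\mathcal C$ by (i). The rotation in (B2) does not mix $x$ with $y$, so $r^\sharp$ and $r_z$ are product densities. Consequently,

$$
J_*^2=\int dz\,\sqrt{p^\sharp r^\sharp}\int dz'\,\sqrt{p_zr_z}\le J_*\,J(p^\sharp).\tag{B3}
$$

Thus $p^\sharp$ is again a maximizer with zero mean.

After $n$ iterations we obtain the density of the normalized sum of $2^n$ independent samples from $p$. By the central limit theorem, these densities converge weakly to a Gaussian $\propto e^{-q\cdot Aq}$. By compactness, a subsequence converges in $L^1$ to a member of $\mathcal C$. The Gaussian is therefore a maximizer with $A_-\le A\le A_+$, which proves (15).

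It remains to remove smoothness and the upper curvature bound from Result 3 when $a_-\ge\omega$. Replace each convex function $\tilde w=w_{jk}-\lambda_{jk}^-r^2$ by

$$
\tilde w_n(\mathbf r)=\min_{\mathbf z}\big[\tilde w(\mathbf z)+n|\mathbf r-\mathbf z|^2\big].
$$

These functions are convex, have curvature at most $2n$, increase to $\tilde w$, and are even if $\tilde w$ is. Smoothing with a radial kernel of radius $1/n$ changes them by at most $1/n$. The resulting ground states $\Psi_n$ obey (23) with the same $a=a_-$.

Their energies satisfy $\limsup E_n\le E$, and their potentials share a confining quadratic lower bound. A subsequence of the $\Psi_n$ thus converges in $L^2$ and weakly in $H^1$. By lower semicontinuity and Fatou's lemma, the limit has energy at most $E$, so it is $\Psi$. Since $n_0$ is continuous in $L^2$, Eq. (23) holds for $\Psi$.
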